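\documentclass[11pt,reqno]{amsart}

\usepackage[text={155mm,230mm},centering]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\ac}{\textup{!`}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rT}{\mathrm{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notations}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Koszul duality and Batalin-Vilkovisky structures]{Koszul duality and the
Batalin-Vilkovisky structure of Artin-Schelter regular algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

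\begin{document}

\begin{abstract}
We give a short proof of a theorem of L. Liu: a Koszul Artin-Schelter regular
algebra with semisimple Nakayama automorphism and its Koszul dual have isomorphic
Hochschild cohomology as Batalin-Vilkovisky algebras. The two Connes operators are
compared directly, by a homotopy given in closed form. The proof works over any field.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In 2019, L. Liu \cite{Liu} proved that Koszul duality matches two
Batalin-Vilkovisky structures on Hochschild cohomology. The first belongs to an
Artin-Schelter regular (AS-regular) algebra and the second to a Frobenius algebra.
In this paper we derive Liu's theorem from one elementary identity between Hochschild
chains. We first recall where the two structures come from.

An AS-regular algebra $A$ of dimension $n$, with Nakayama automorphism $\sigma$,
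satisfies the Poincar\'e duality of Van den Bergh \cite{VdB98} and Brown-Zhang \cite{BZ},
$$\HH^\bullet(A)\cong\HH_{n-\bullet}(A;A_\sigma).$$
When $\sigma$ is semisimple, the right-hand side carries a Connes operator.
Kowalzig and Kr\"ahmer \cite{KK2} showed in 2014 that it turns $\HH^\bullet(A)$ into
a Batalin-Vilkovisky algebra. In 2016, Lambre, Zhou and Zimmermann \cite{LZZ} obtained
the analogue for Frobenius algebras, using the transpose of the Connes operator.
By a theorem of Smith \cite{Smith}, the dual $A^!$ of a Koszul AS-regular algebra is
Frobenius, so the two constructions can be compared.

\begin{theorem}[Liu \cite{Liu}]\label{main}
Let $A$ be a Koszul AS-regular algebra whose Nakayama automorphism is semisimple,
and let $A^!$ be its Koszul dual. There is an isomorphism of Batalin-Vilkovisky algebras
$$\HH^\bullet(A)\cong\HH^\bullet(A^!).$$
\end{theorem}

The Calabi-Yau case $\sigma=\mathrm{id}$ is a conjecture of Rouquier
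\cite[\S5.4]{Ginzburg}, proved by Chen, Yang and Zhou \cite{CYZ}. For untwisted
coefficients, Herscovich \cite{Her} and Han, X. Liu and Wang \cite{HLW} obtained
related results for differential graded algebras. The isomorphism of graded algebras
is older and easy (see \cite{Keller,BGSS,Negron} and \S\ref{cup}). The difficulty
lies in the Connes operators, because the comparison map $\Phi$ between the two chain
complexes does not commute with them. The proof in \cite{Liu} therefore passes through
a third complex, the Hochschild complex of the cobar construction of the Koszul dual
coalgebra. It links this complex to the other two by spectral sequence arguments and a
recursively defined contraction.

We stay with the two original complexes. In the notation of \S\ref{koszul}, the map
$\Phi$ and a homotopy that makes it commute with the Connes operators are given by
the tensors
$$Z=\sum x_JX_I\otimes\xi_I\Xi_J,\qquad
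H=\sum x_LX_I[x_J]X_K\otimes\xi_I\Xi_J[\xi_K]\Xi_L .$$
The boundary of $H$ consists of ten sums. Eight cancel in pairs, and the other two are
the two Connes operators applied to $Z$ (Proposition \ref{key}). No cobar construction,
spectral sequence or homotopy inverse is needed, and we never have to prove that $\Phi$
is a quasi-isomorphism. Apart from the results needed to define the two
Batalin-Vilkovisky structures, we quote only the basic facts on Koszul algebras
listed at the start of \S\ref{koszul}.

The map $\Phi$ is not new. It is the composite $\phi_1\phi_2$ of \cite{Liu}, a twisted
form of the classical comparison between the Hochschild complexes of a coalgebra and an
algebra \cite{JM,HPS}. The homotopy $H$ was suggested by the cyclic Eilenberg-Zilber
theorem \cite{HJ,Bauval}, according to which the Alexander-Whitney map commutes with
the Connes operator up to homotopy. Indeed, for $\sigma=\mathrm{id}$ and up to signs,
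$Z$ is the Alexander-Whitney image of $\sum 1[\tau|\cdots|\tau]$, where
$\tau\in A\otimes A^!$ is the canonical element. That theorem is not used below.

\begin{notation}
The ground field $k$ is arbitrary (it has characteristic $0$ in \cite{Liu}).
Algebras are connected graded with finite dimensional components. This grading is called
the \emph{weight}, and automorphisms preserve it. Signs are governed by the
cohomological \emph{degree} $|\cdot|$. The algebra $A$ lies in degree $0$, while on
$A^!$ the degree equals the weight. Semisimple means diagonalizable over an algebraic
closure of $k$. For a weight graded space $C$, we write $C^\vee$ for the space of linear
forms that vanish in all but finitely many weights.
\end{notation}

\section{Preliminaries on Hochschild complexes}

This section fixes conventions. The letter $S$ stands for $A$ or $A^!$, and $\bar S$
for its augmentation ideal. A \emph{bar word}
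$[a_1|\cdots|a_r]\in(s\bar S)^{\otimes r}$ has degree $\sum(|a_j|-1)$. Juxtaposition
of bar words means concatenation. We allow scalar entries, and a bar word with a scalar
entry is zero.

\subsection{Chains and the Connes operator}\label{chains}

Let $\lambda,\mu$ be automorphisms of $S$, one of which is the identity. Let
${}_\lambda S_\mu$ be $S$ with the bimodule structure
$a\cdot m\cdot a'=\lambda(a)m\mu(a')$; an identity subscript is omitted. On
$\CH_\bullet(S;{}_\lambda S_\mu)=\bigoplus_r S\otimes(s\bar S)^{\otimes r}$, the
Hochschild boundary and the Connes operator are
\begin{align}
b(a_0[a_1|\cdots|a_r])={}&(-1)^{\epsilon_0}a_0\mu(a_1)[a_2|\cdots|a_r]
+\sum_{j=1}^{r-1}(-1)^{\epsilon_j}a_0[a_1|\cdots|a_ja_{j+1}|\cdots|a_r]\notag\\
&-(-1)^{(|a_r|-1)\epsilon_{r-1}}\lambda(a_r)a_0[a_1|\cdots|a_{r-1}],\label{b}\\
\rB(a_0[a_1|\cdots|a_r])={}&\sum_{j=0}^r(-1)^{(\epsilon_j-1)(\epsilon_r-\epsilon_j)}
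\,1[\lambda a_{j+1}|\cdots|\lambda a_r|a_0|\mu a_1|\cdots|\mu a_j],\label{B}
\end{align}
where $\epsilon_j$ is the degree of $a_0[a_1|\cdots|a_j]$. The terms of \eqref{b} are
called \emph{faces}. Formula \eqref{b} remains valid when $a_j=1$ for some $j\ge1$: the
two faces that absorb $a_j$ cancel, and the others are zero.

Let $\rT$ apply $\lambda\mu$ to each of $a_0,\dots,a_r$. It commutes with $b$ and $\rB$,
and
$$b\rB+\rB b=\pm(\mathrm{id}-\rT).$$
For $\lambda=\mathrm{id}$ this is \cite[(2.19)]{KK2}; see also
\cite[Proposition 2.1]{LZZ}. The case $\mu=\mathrm{id}$ is the same statement in other
notation. Indeed, $a_0\mapsto\lambda^{-1}(a_0)$ identifies ${}_\lambda S$ with
$S_{\lambda^{-1}}$, and the two operators $\rB$ then differ by the factor $\rT$.

Suppose that $\lambda\mu$ is semisimple. Then the complex is the direct sum of
$\ker(\mathrm{id}-\rT)$ and $\mathrm{im}(\mathrm{id}-\rT)$, and the second summand is
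acyclic by the above identity. The Connes operator on homology is defined by applying
$\rB$ to a $\rT$-invariant representative. Likewise $\phi\mapsto\phi\circ\rB$ acts on the
cohomology of $\CH_\bullet(S;{}_\lambda S_\mu)^\vee$, through representatives with
$\phi\circ\rT=\phi$.

\subsection{Cochains and products}

Put $\CH^\bullet(S)=\bigoplus_r\Hom((s\bar S)^{\otimes r},S)$, graded by the degree of
maps. (For $A^!$ it matters that this is a direct sum: a product would replace
$\HH^\bullet(A)$ in Theorem \ref{main} by its weight completion.) Let $\pi$ be the
cochain $[a]\mapsto a$, and let
$$\partial[a_1|\cdots|a_r]=\sum_{j=1}^{r-1}(-1)^{|a_1|+\cdots+|a_j|-j}
[a_1|\cdots|a_ja_{j+1}|\cdots|a_r].$$
For a bar word $w$, the cup product, the coboundary and the cap product are given by
\begin{align*}
(f\cup g)(w)&=\sum_{w=w'w''}(-1)^{|g||w'|}f(w')g(w''),\\
\delta f&=\pi\cup f-(-1)^{|f|}f\cup\pi+(-1)^{|f|}f\circ\partial,\\
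f\cap a_0w&=\sum_{w=w'w''}(-1)^{|f||a_0|}a_0\mu(f(w'))\,w''.
\end{align*}
We need the standard fact that the cap product can be computed at either end of a word.

\begin{lemma}\label{cap}
Let $f\in\CH^p(A)$ be a cocycle and let $z=\sum a_0[a_1|\cdots|a_r]$ be a cycle in
$\CH_r(A;A_\sigma)$, with $r\ge p$. Then $f\cap z$ is homologous to
$$(-1)^{p(r-p)}\sum f([a_{r-p+1}|\cdots|a_r])\,a_0[a_1|\cdots|a_{r-p}].$$
\end{lemma}

\begin{proof}
On the normalized bar resolution of $A$, consider the two bimodule maps that send
$1[a_1|\cdots|a_m]1$, for $m\geq p$, to
$$1[a_1|\cdots|a_{m-p}]f([a_{m-p+1}|\cdots|a_m])\quad\text{and}\quad
(-1)^{p(m-p)}f([a_1|\cdots|a_p])[a_{p+1}|\cdots|a_m]1.$$
Both commute with the differential because $\delta f=0$, and both lift $f$. Hence they are
homotopic. Now apply $A_\sigma\otimes_{A^e}-$.
\end{proof}

\subsection{Batalin-Vilkovisky algebras}\label{BV}

\begin{definition}
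A \emph{Batalin-Vilkovisky algebra} is a Gerstenhaber algebra with an operator $\Delta$
of degree $-1$ satisfying $\Delta^2=0$, $\Delta(1)=0$ and
$$\{u,v\}=(-1)^{|u|+1}\big(\Delta(u\cup v)-\Delta u\cup v-(-1)^{|u|}u\cup\Delta v\big).$$
\end{definition}

An isomorphism of graded algebras that commutes with $\Delta$ thus preserves the bracket,
and is an isomorphism of Batalin-Vilkovisky algebras. The overall sign of $\Delta$ varies
in the literature. This does not affect Theorem \ref{main}, since the algebra automorphism
$u\mapsto(-1)^{|u|}u$ conjugates $\Delta$ to $-\Delta$.

\section{Artin-Schelter regular algebras}\label{AS}

In this section we recall the operator $\Delta$ on $\HH^\bullet(A)$.

\begin{definition}
The algebra $A$ is \emph{AS-regular} of dimension $n$ if its global dimension is $n$,
$\Ext^i_A(k,A)=0$ for $i\ne n$, and $\Ext^n_A(k,A)$ is one dimensional.
\end{definition}

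By \cite[Lemma 1.2]{RRZ}, such an algebra is homologically smooth, and
$\Ext^i_{A^e}(A,A^e)=0$ for $i\ne n$. Moreover, the graded bimodule $\Ext^n_{A^e}(A,A^e)$
is isomorphic to $A_\sigma$ with its generator placed in some weight $-\ell$. Here
$\sigma$ is the \emph{Nakayama automorphism}.

\begin{theorem}[\cite{VdB98,BZ}; see \cite{KK1,Lambre} for the cap product form]\label{duality}
There is a class $\omega\in\HH_n(A;A_\sigma)$ of weight $\ell$, the
\emph{fundamental class}, such that
$$\HH^p(A)\longrightarrow\HH_{n-p}(A;A_\sigma),\qquad u\longmapsto u\cap\omega,$$
is bijective for every $p$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.7]{KK2}}]
If $\sigma$ is semisimple, then the operator $\Delta_A$ defined by
\begin{equation}\label{DeltaA}
(\Delta_Au)\cap\omega=\rB(u\cap\omega)
\end{equation}
makes $\HH^\bullet(A)$ a Batalin-Vilkovisky algebra.
\end{theorem}

The class $\omega$ is unique up to a nonzero scalar, on which $\Delta_A$ does not depend.

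\section{Frobenius algebras}

In this section we recall the operator $\Delta$ on $\HH^\bullet(A^!)$.

\begin{definition}
A finite dimensional graded algebra $A^!$ is \emph{Frobenius} of degree $n$ if it has a
linear form $t$, supported in degree $n$, for which the pairing $(e,e')\mapsto t(ee')$ is
nondegenerate. Its \emph{Nakayama automorphism} $\nu$ is defined by
\begin{equation}\label{nu}
t(ee')=(-1)^{|e||e'|}\,t(\nu(e')e).
\end{equation}
\end{definition}

Since $A^!$ is connected, $A^!_n$ is its top component and has dimension one. So any
nonzero linear form on $A^!_n$ can serve as $t$. Define
\begin{equation}\label{PD}
\PD:\CH^\bullet(A^!)\longrightarrow\CH_\bullet(A^!;{}_\nu A^!)^\vee,\qquad
\PD(g)(e_0w)=(-1)^{|g|(n+|e_0|)}\,t(e_0\,g(w)).
\end{equation}
This map has degree $-n$, and it is bijective because the pairing is nondegenerate.
For $|g|=p$ we have $\PD(\delta g)=(-1)^{p-n}\PD(g)\circ b$. Indeed, by \eqref{nu}, the
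value of either side on $e_0w$, where $w=[e_1]w'=w''[e_r]$, is
$$(-1)^{(p+1)(n+|e_0|)+p}\;
t\Big(e_0\big((-1)^{p|e_1|}e_1g(w')+g(\partial w)-(-1)^{|w''|}g(w'')e_r\big)\Big).$$
So $\PD$ induces an isomorphism on cohomology.

\begin{theorem}[{\cite[Theorem 4.1]{LZZ}}, with Koszul signs]
If $\nu$ is semisimple, then the operator $\Delta_{A^!}$ defined by
\begin{equation}\label{DeltaE}
\PD(\Delta_{A^!}v)=(-1)^{|v|-n}\,\PD(v)\circ\rB
\end{equation}
makes $\HH^\bullet(A^!)$ a Batalin-Vilkovisky algebra.
\end{theorem}

\begin{remark}
In \cite{LZZ} the Nakayama automorphism is our $\nu^{-1}$ and the coefficients are
$A^!_{\nu^{-1}}$. By \S\ref{chains} this gives the same Connes operator on invariant
chains. In \cite{Liu} the target of \eqref{PD} is written as the twisted Hochschild
complex of the coalgebra dual to $A^!$.
\end{remark}

\section{Koszul duality}\label{koszul}

In this section we compare $\Delta_A$ with $\Delta_{A^!}$. Let $A=T(V)/(R)$ be a quadratic
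algebra and $A^!=T(V^*)/(R^\perp)$. Choose dual bases $(x_i)$ of $V$ and $(\xi_i)$ of
$V^*$. For an automorphism $\sigma$ of $A$, the transpose of $\sigma|_V$ extends to an
automorphism $\sigma^*$ of $A^!$. By the definitions of $R^\perp$ and of the transpose,
\begin{align}
\sum_{i,j}x_ix_j\otimes\xi_i\xi_j&=0\quad\text{in }A_2\otimes A^!_2,\label{MC}\\
\sum_i\sigma(x_i)\otimes\xi_i&=\sum_ix_i\otimes\sigma^*(\xi_i).\label{adj}
\end{align}
For a sequence of indices $I=(i_1,\dots,i_p)$, of length $|I|=p\ge0$, write
$$x_I=x_{i_1}\cdots x_{i_p},\quad \xi_I=\xi_{i_1}\cdots\xi_{i_p},\quad
X_I=[x_{i_1}|\cdots|x_{i_p}],\quad \Xi_I=[\xi_{i_1}|\cdots|\xi_{i_p}].$$
Their degrees are $0$, $p$, $-p$ and $0$ respectively. An unmarked sum runs over all
indices and all sequences that occur in it, \emph{including empty sequences}. Note that
$[x_\emptyset]=[\xi_\emptyset]=0$, whereas $X_\emptyset$ and $\Xi_\emptyset$ are the empty
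bar word.

Let $A^{\ac}_p=\bigcap_jV^{\otimes j}\otimes R\otimes V^{\otimes(p-j-2)}\subset V^{\otimes p}$,
which is the linear dual of $A^!_p$. For a Koszul algebra $A$ we use three classical facts.
\begin{enumerate}
\item[(K1)] $A^!$ is Koszul, and its Koszul dual is $A$ \cite[\S2]{BGS}.
\item[(K2)] The spaces $A\otimes A^{\ac}_p\otimes A$ form a subcomplex of the normalized bar
resolution, and this subcomplex is the minimal free bimodule resolution of $A$
\cite[\S3]{VdB94}.
\item[(K3)] If $A$ is AS-regular of dimension $n$, then $A^!$ is Frobenius of degree $n$
\cite[Proposition 5.10]{Smith}.
\end{enumerate}

\subsection{The Connes operators}

Here $A$ may be any quadratic algebra and $\sigma$ any automorphism. Define
$$Z=\sum x_JX_I\otimes\xi_I\Xi_J,\qquad
H=\sum x_LX_I[x_J]X_K\otimes\xi_I\Xi_J[\xi_K]\Xi_L .$$
These are formal sums in
$\CH_\bullet(A;A_\sigma)\otimes\CH_\bullet(A^!;{}_{\sigma^*}A^!)$. The two factors of
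each term have the same weight, and each weight has finitely many terms. The operators
$b\otimes1$, $1\otimes b$, $\rB\otimes1$ and $1\otimes\rB$ act on the indicated factor,
with no additional sign.

\begin{proposition}\label{key}
The following identities hold:
\begin{align}
(b\otimes1+1\otimes b)Z&=0,\label{bZ}\\
(b\otimes1+1\otimes b)H&=(1\otimes\rB)Z-(\rB\otimes1)Z.\label{bH}
\end{align}
\end{proposition}

\begin{proof}
Each sequence in $Z$ or $H$ appears as a bar word in one factor and as a product in the
other. So by \eqref{MC}, a face that multiplies two adjacent letters of one word $X$ or
$\Xi$ vanishes after summation over their indices. Only the faces at the ends of these
words remain. When such a face removes a letter from a sequence, we call its index $i$ and
keep the old name for the rest of the sequence.

For $Z$, the first and last letters of $X_I$, and those of $\Xi_J$, give
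\begin{align*}
(b\otimes1)Z&=\sum x_J\sigma(x_i)X_I\otimes\xi_i\xi_I\Xi_J
-\sum(-1)^{|I|}x_ix_JX_I\otimes\xi_I\xi_i\Xi_J,\\
(1\otimes b)Z&=\sum(-1)^{|I|}x_ix_JX_I\otimes\xi_I\xi_i\Xi_J
-\sum x_Jx_iX_I\otimes\sigma^*(\xi_i)\xi_I\Xi_J.
\end{align*}
These add up to zero by \eqref{adj}, which proves \eqref{bZ}.

For $H$, put
\begin{align*}
U_1&=\sum x_L\sigma(x_i)X_I[x_J]X_K\otimes\xi_i\xi_I\Xi_J[\xi_K]\Xi_L,\\
U_2&=\sum(-1)^{|I|}\,x_LX_I[x_ix_J]X_K\otimes\xi_I\xi_i\Xi_J[\xi_K]\Xi_L,\\
U_3&=\sum(-1)^{|I|}\,x_LX_I[x_Jx_i]X_K\otimes\xi_I\Xi_J[\xi_i\xi_K]\Xi_L,\\
U_4&=\sum(-1)^{|I|+|K|}\,x_ix_LX_I[x_J]X_K\otimes\xi_I\Xi_J[\xi_K\xi_i]\Xi_L,\\
W&=\sum x_L\sigma(x_J)X_K\otimes1\,\Xi_J[\xi_K]\Xi_L,\\
W'&=\sum(-1)^{(|K|-1)|I|}\,1\,X_I[x_J]X_K\otimes\sigma^*(\xi_K)\xi_I\Xi_J.
\end{align*}
Each of the words $X_I,X_K,\Xi_J,\Xi_L$ contributes one face at each end if it is
nonempty. If it is empty, it contributes the single face that multiplies its two cyclic
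neighbours. By \eqref{b}, the contributions are as follows.
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{cc|ccc}
\text{operator}&\text{word}&\text{first letter}&\text{last letter}&\text{empty word}\\
\hline
b\otimes1&X_I&U_1&-U_2&W\\
b\otimes1&X_K&-U_3&U_4&0\\
1\otimes b&\Xi_J&U_2&U_3&0\\
1\otimes b&\Xi_L&-U_4&-U_1&-W'
\end{array}
$$
The entry $-U_1$ uses \eqref{adj}. The two zeros occur because the other tensor factor
contains $[\xi_\emptyset]$ or $[x_\emptyset]$. Adding the entries gives
$(b\otimes1+1\otimes b)H=W-W'$.

Finally, $\rB$ cuts a bar word into two pieces in all possible ways. Naming the pieces
$\Xi_L\Xi_J$ and $X_KX_I$ respectively, we get from \eqref{B}
\begin{align*}
(1\otimes\rB)Z&=\sum x_Lx_JX_K\otimes1\,\sigma^*(\Xi_J)[\xi_K]\Xi_L,\\
(\rB\otimes1)Z&=\sum(-1)^{(|K|+1)|I|}\,1\,X_I[x_J]\sigma(X_K)\otimes\xi_K\xi_I\Xi_J,
\end{align*}
where automorphisms act on bar words letter by letter. Apply \eqref{adj} to each index
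of $J$ in the first sum and to each index of $K$ in the second. The two sums become $W$
and $W'$, which proves \eqref{bH}.
\end{proof}

Now define
$$\Phi:\CH_\bullet(A^!;{}_{\sigma^*}A^!)^\vee\longrightarrow\CH_\bullet(A;A_\sigma),\qquad
\Phi(\phi)=(1\otimes\phi)Z=\sum\phi(\xi_I\Xi_J)\,x_JX_I .$$
By \eqref{bZ} we have $b\,\Phi(\phi)=-\Phi(\phi\circ b)$, so $\Phi$ passes to homology.
By \eqref{adj} we have $\rT\,\Phi(\phi)=\Phi(\phi\circ\rT)$, so $\Phi$ preserves invariant
representatives. If $\phi\circ b=0$, then \eqref{bH} gives
$$\Phi(\phi\circ\rB)-\rB\,\Phi(\phi)=b\big((1\otimes\phi)H\big).$$
Hence, when $\sigma$ (and with it $\sigma^*$) is semisimple,
\begin{equation}\label{connes}
\rB\,\Phi(\phi)=\Phi(\phi\circ\rB)\quad\text{in }\HH_\bullet(A;A_\sigma)
\end{equation}
for every cohomology class $\phi$.

\subsection{The cup products}\label{cup}

From now on $A$ is Koszul and AS-regular of dimension $n$. By \eqref{MC}, the element
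$\tau=\sum x_i\otimes\xi_i$ has square zero. So $A\otimes A^!$ is a differential graded
algebra with $dy=\tau y-(-1)^{|y|}y\tau$. For $f\in\CH^p(A)$ and $g\in\CH^p(A^!)$, define
elements of $A\otimes A^!_p$ by
$$\rho(f)=(-1)^{p(p+1)/2}\sum_{|K|=p}f(X_K)\otimes\xi_K,\qquad
\rho^!(g)=\sum x_J\otimes g(\Xi_J).$$
The next lemma is well known \cite{BGSS,Negron,CYZ}. We include its proof because we need
these particular maps.

\begin{lemma}\label{rho}
The maps $\rho$ and $\rho^!$ are surjective homomorphisms of graded algebras with acyclic
kernels, and they satisfy $\rho\delta=-d\rho$ and $\rho^!\delta=d\rho^!$.
\end{lemma}

\begin{proof}
The map $\rho^!$ is multiplicative because the words $\Xi_J$ have degree $0$. For cochains
on $A$ of degrees $p$ and $q$, the cup product has the sign $(-1)^{pq}$. The prefactor in
$\rho$ absorbs it, since $\binom{p+q+1}2=\binom{p+1}2+\binom{q+1}2+pq$. By \eqref{MC}, both
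maps kill every cochain of the form $f\circ\partial$. Also $\rho(\pi)=-\tau$ and
$\rho^!(\pi)=\tau$. This gives the two formulas for $\delta$.

Under the identification $A\otimes A^!_p=\Hom(A^{\ac}_p,A)$, the map $\rho$ is, up to sign,
restriction to $A^{\ac}_p$. So it is surjective. Restriction is obtained by applying
$\Hom_{A^e}(-,A)$ to the inclusion in (K2). That inclusion is a homotopy equivalence of free
resolutions, so the kernel is acyclic.

By (K1), the same argument applies to $\rho^!$. The Koszul signs in the bar resolution of
$A^!$ do not affect (K2): they are removed by rescaling homogeneous tensors by signs,
which preserves the subcomplex.
\end{proof}

We obtain an isomorphism of graded algebras
$$\theta=\mathrm H(\rho)^{-1}\circ\mathrm H(\rho^!):
\HH^\bullet(A^!)\longrightarrow\HH^\bullet(A).$$
Both sides vanish outside the degrees $0,\dots,n$, as $A\otimes A^!$ does.

\subsection{The fundamental class}

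The equality $\nu=\sigma^*$ below is due to Van den Bergh \cite[Theorem 9.2]{VdB97}. Here it
comes out of the equation $b\omega=0$.

\begin{lemma}\label{omega}
There is a Frobenius form $t$ on $A^!$ such that the fundamental class is represented by
$$\omega=\sum_{|I|=n}t(\xi_I)\,1\,X_I .$$
The Nakayama automorphism of $A^!$ is $\nu=\sigma^*$.
\end{lemma}

\begin{proof}
By (K2), $\Ext^n_{A^e}(A,A^e)$ is a nonzero quotient of
$\Hom_{A^e}(A\otimes A^{\ac}_n\otimes A,A^e)$, which is generated in weight $-n$. Hence
$\ell=n$. An $n$-chain of weight $n$ lies in $1\otimes V^{\otimes n}$, so $\omega$ is
represented by a nonzero tensor in $V^{\otimes n}$.

For $0<j<n$, the $j$-th face of $\omega$ lies in
$1\otimes V^{\otimes(j-1)}\otimes A_2\otimes V^{\otimes(n-j-1)}$. The two outer faces lie in
$V\otimes V^{\otimes(n-1)}$. These are distinct direct summands, so $b\omega=0$ forces each
inner face to vanish. That is, $\omega\in A^{\ac}_n=(A^!_n)^*$. This gives the stated formula
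for a nonzero linear form $t$ on $A^!_n$, which is a Frobenius form by (K3).

The outer faces give
$$\sum t(\xi_i\xi_I)\,\sigma(x_i)X_I+(-1)^n\sum t(\xi_I\xi_i)\,x_iX_I=0 .$$
By \eqref{adj}, this says that $t(e\xi_i)=(-1)^{n-1}t(\sigma^*(\xi_i)e)$ for all $i$ and all
$e\in A^!_{n-1}$. Iterating, we get $t(ee')=(-1)^{q(n-1)}t(\sigma^*(e')e)$ for $e'\in A^!_q$
and $e\in A^!_{n-q}$. Since $q(n-1)\equiv q(n-q)\pmod 2$, this is \eqref{nu} with
$\nu=\sigma^*$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Take $t$ as in Lemma \ref{omega}. Since $\nu=\sigma^*$ is semisimple, both $\Delta_{A^!}$
and $\Phi\circ\PD$ are defined. Put $c_p=(-1)^{np+p(p+1)/2}$. We claim that
\begin{equation}\label{square}
\Phi(\PD(v))=c_p\;\theta(v)\cap\omega\qquad\text{for all }v\in\HH^p(A^!).
\end{equation}
We may assume $0\le p\le n$. Let $g$ be a cocycle representing $v$. As $\rho$ is surjective
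with acyclic kernel, there is a cocycle $f\in\CH^p(A)$ with $\rho(f)=\rho^!(g)$, and $f$
represents $\theta(v)$. Since $g(\Xi_J)$ has degree $p$, only sequences with $|I|=n-p$
contribute to $\Phi(\PD(g))$. For these the sign in \eqref{PD} is $(-1)^p$. Using
$\rho^!(g)=\rho(f)$, we obtain
$$\Phi(\PD(g))=(-1)^p\sum t\big(\xi_I\,g(\Xi_J)\big)\,x_JX_I
=(-1)^{p+p(p+1)/2}\sum_{|I|=n-p,\ |K|=p}t(\xi_I\xi_K)\,f(X_K)X_I .$$
By Lemmas \ref{cap} and \ref{omega}, the last sum is homologous to
$(-1)^{p(n-p)}f\cap\omega$. This proves \eqref{square}.

Now apply \eqref{DeltaA}, \eqref{square}, \eqref{connes}, \eqref{DeltaE} and \eqref{square}
in turn:
\begin{align*}
c_p\,(\Delta_A\theta v)\cap\omega
&=c_p\,\rB(\theta v\cap\omega)=\rB\,\Phi(\PD(v))=\Phi(\PD(v)\circ\rB)\\
&=(-1)^{p-n}\,\Phi(\PD(\Delta_{A^!}v))
=(-1)^{p-n}c_{p-1}\,(\theta\Delta_{A^!}v)\cap\omega .
\end{align*}
We have $c_p=(-1)^{p-n}c_{p-1}$, and capping with $\omega$ is injective by Theorem
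\ref{duality}. Hence $\Delta_A\theta=\theta\Delta_{A^!}$. By \S\ref{BV}, the algebra
isomorphism $\theta$ is an isomorphism of Batalin-Vilkovisky algebras.
\end{proof}

\end{document}
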